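\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{definition}[theorem]{\sc Definition}
\newenvironment{proof}[1][Proof]
  {\par\noindent\textsc{#1.}\ }{\hfill$\Box$\par\medskip}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rest}{\upharpoonright}

\begin{document}

\title{A $\Delta$-set without $Q$-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the existence of a $\Delta$-set of reals does not imply the
existence of a $Q$-set. Thus it is consistent that every separable normal
Moore space is metrizable while some separable countably paracompact Moore
space is not.
\end{abstract}

\section{INTRODUCTION}

An uncountable set $X$ of reals is a \emph{$Q$-set} if each of its subsets is
a $G_\delta$ in $X$. It is a \emph{$\Delta$-set} if for every decreasing
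sequence $\langle D_n:n\in\omega\rangle$ of subsets of $X$ with empty
intersection there are open sets $U_n\supseteq D_n$ with
$X\cap\bigcap_nU_n=\emptyset$. The second notion is due to Reed and van
Douwen \cite{Re80}, and every $Q$-set is a $\Delta$-set. Under CH there are no
$\Delta$-sets, whereas under MA $+$ $\neg$CH every set of reals of cardinality
$\aleph_1$ is a $Q$-set \cite{MS}.

These sets govern the metrization problem for separable Moore spaces. By
theorems of Bing \cite{Bi} and Heath \cite{He}, there is a separable normal
non-metrizable Moore space if and only if there is a $Q$-set. In 1977
Przymusi\'nski \cite[Theorem 7]{Pr} proved that there is a separable countably
paracompact non-metrizable Moore space if and only if there is a
$\Delta$-set. Wage \cite{Wa} had shown that a normal non-metrizable Moore
space yields a countably paracompact non-normal one. (See \cite{Re90} and
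\cite{Wat} for the problems in this area.) For separable spaces, the converse
of Wage's theorem is the question:

\begin{quote}
(0.1) If there is a $\Delta$-set, must there be a $Q$-set?
\end{quote}

\noindent We show that the answer is no, assuming only the consistency of ZFC.
The closest earlier result is Knight's theorem \cite{Kn} that, consistently,
some $\Delta$-set is not a $Q$-set. That statement concerns one set and does
not exclude other $Q$-sets. Moreover, Leiderman and Szeptycki
\cite[\S1]{LS} report that its proof is not understood, and they pose the
problem of finding another. Our proof is independent of \cite{Kn}, so it also
solves that problem.

A $Q$-set can exist only if $2^{\aleph_0}=2^{\aleph_1}$. An affirmative answer
to (0.1) would therefore have settled the following problem as well (see
\cite{Re90} and \cite[\S1]{LS}):

\begin{quote}
(0.2) If there is a $\Delta$-set, must $2^{\aleph_0}=2^{\aleph_1}$?
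\end{quote}

\noindent We do not decide (0.2), but we do decide its Borel form. The
inequality $2^{\aleph_0}<2^{\aleph_1}$ is equivalent to the weak diamond of
Devlin and Shelah \cite{DS}. The Borel version of weak diamond comes from
Moore, Hru\v s\'ak and D\v zamonja \cite{MHD}. For a stationary
$S\subseteq\omega_1$ it reads:

\begin{quote}
$\diamondsuit_S(2,=)$: whenever $B_\delta$ is a Borel subset of $2^\delta$ for
each $\delta\in S$, there is $g:S\to2$ such that for every $h:\omega_1\to2$
the set
$\{\delta\in S: h\rest\delta\in B_\delta\Leftrightarrow g(\delta)=1\}$
is stationary.
\end{quote}

\noindent This principle rules out $Q$-sets. We shall see that it can hold for
all stationary $S$ at once while a $\Delta$-set exists. By contrast, Morgan
and da Silva \cite{MdS} showed that the related principle
$\diamondsuit(\omega,<)$ rules out uncountable countably paracompact
Isbell--Mr\'owka spaces.

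The obvious way to obtain a $\Delta$-set $X\subseteq2^\omega$ is to add the
sets $U_n$, for every sequence $\langle D_n\rangle$, by finite conditions like
those of \cite{MS}. This produces a $Q$-set too. Indeed, cut $X$ into disjoint
$\omega$-sequences and view them as points of $(2^\omega)^\omega$. Given a set
$A$ of these sequences, let $D_0$ consist of their terms, and let the other
$D_n$ be empty. The generic $U_0$ omits a term of each sequence outside $A$,
so $A$ is the trace of the $G_\delta$ set $(U_0)^\omega$. The task, then, is
to add the $U_n$ in such a way that they reveal less about the $D_n$.

Following Eklof and Shelah \cite{ES97}, who separate two
splitting properties of abelian groups, we start from generic data and
force only the weaker property. They also place a spare generic term in each
defining relation. Because the spare term can be chosen to be new to given
conditions, no map witnessing the stronger property appears. Our generic data
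are Cohen reals, as in the $Q$-set constructions of \cite{FM} and \cite{Br}.
Duplicates of these reals and of the open sets, loosely analogous to the spare
terms, are built into each requirement. An abelian group of exponent $2$ exchanges
originals with duplicates. The main ingredient is a combinatorial lemma
(Lemma~\ref{K}) which lets this group move a great deal while each single
requirement has at most two versions. A $\Delta$-set asks only for upper
bounds, so both versions can be met. A $Q$-set asks for exact values, and the
symmetry prevents that.

\section{THE PROOF}

We shall prove the following.

\begin{theorem}\label{main}
If ZFC is consistent, then so is ZFC $+$
$2^{\aleph_0}=2^{\aleph_1}=\aleph_2$ together with the statements:
\begin{itemize}
\item[(a)] there is a $\Delta$-set of cardinality $\aleph_1$;
\item[(b)] $\diamondsuit_S(2,=)$ holds for every stationary
$S\subseteq\omega_1$.
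\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
In a model of {\rm(a)} and {\rm(b)}:
\begin{itemize}
\item[(i)] every uncountable set of reals has a subset which is not relatively
Borel, and so there is no $Q$-set;
\item[(ii)] every separable normal Moore space is metrizable, but some
separable countably paracompact Moore space is not normal;
\item[(iii)] every Whitehead group of cardinality $\aleph_1$ is free.
\end{itemize}
\end{corollary}

\begin{proof}
(i) Let $y_\delta$ ($\omega\le\delta<\omega_1$) be distinct elements of
$Y\subseteq\mathbb R$. Partition $[\omega,\omega_1)$ into stationary sets
$S_\xi$ ($\xi<\omega_1$), and let $W^\xi\subseteq2^\omega\times\mathbb R$ be a
universal $\mathbf\Sigma^0_{1+\xi}$ set. For $\delta\in S_\xi$ put
\[
B_\delta=\{u\in2^\delta:(u\rest\omega,y_\delta)\in W^\xi\}.
\]
Let $g$ be the union of the functions which (b) provides for the sets $S_\xi$,
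and let $A=\{y_\delta:g(\delta)=0\}$. Any Borel set of reals is a section
$W^\xi_r$. Applying (b) to a function $h$ extending $r$, we find
$\delta\in S_\xi$ such that $y_\delta\in W^\xi_r$ if and only if
$y_\delta\notin A$. Hence $A\ne Y\cap W^\xi_r$.

(ii) This follows from (a), (i) and the theorems of Heath and Przymusi\'nski
stated in the Introduction.

(iii) Suppose there is a non-free Whitehead group of cardinality $\aleph_1$.
By \cite[Theorem 12]{ES94}, some ladder system
$\langle\eta_\delta:\delta\in S\rangle$ on a stationary set has
$2$-uniformization: for any functions $d_\delta:\omega\to2$ there is
$h:\omega_1\to2$ such that, for each $\delta\in S$,
$h(\eta_\delta(n))=d_\delta(n)$ for almost all $n$. Let $B_\delta$ be the set
of $u\in2^\delta$ with $u(\eta_\delta(n))=0$ for almost all $n$. Take $g$ from
(b), and let $d_\delta$ be constantly $g(\delta)$. A uniformizing $h$
satisfies $h\rest\delta\in B_\delta\Leftrightarrow g(\delta)=0$ for all
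$\delta\in S$, contrary to the choice of $g$.
\end{proof}

In what follows $I$ is the interval $[\omega_1,\omega_2)$, and larger forcing
conditions are stronger. The ground model is obtained by the usual argument
that countably closed forcing adds guessing sequences.

\begin{lemma}\label{ground}
It is consistent that CH holds, $2^{\aleph_1}=\aleph_2$, and there are
functions $c_i:\omega_1\to i$ $(i\in I)$ such that every stationary
$S\subseteq\omega_1$ satisfies the following for all sufficiently large
$j\in I$:
\begin{quote}
$(\dagger)_{S,j}$ for every sequence
$\langle i_\alpha:\alpha<\omega_1\rangle$ of ordinals in $(j,\omega_2)$, the
set $\{\delta\in S:c_{i_\alpha}(\delta)=j\text{ for all }\alpha<\delta\}$ is
stationary.
\end{quote}
\end{lemma}

\begin{proof}
Over a model $V_0$ of GCH, force with the set $R$ of countable partial
functions $r$ on $I\times\omega_1$ such that $r(i,\delta)<i$ whenever it is
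defined. Let $c_i(\delta)$ be the generic value at $(i,\delta)$. The poset $R$
is countably closed and has cardinality $\aleph_2$. It is $\aleph_2$-c.c.\ by
CH and the $\Delta$-system lemma, since each coordinate has only $\aleph_1$
possible values. So cardinals, CH and $2^{\aleph_1}=\aleph_2$ are preserved.

Let $S$ be stationary in the extension. For all large $j$, it belongs to
$V_1=V_0[\langle c_i:i\in I,\ i\le j\rangle]$, and it is stationary there. The
full extension is generic over $V_1$ for the part $R'$ of $R$ on
$(j,\omega_2)\times\omega_1$. The definition of $R'$ gives the same poset in
$V_1$ as in $V_0$, because no countable sequences of ordinals were added.

Work in $V_1$. Suppose $r\in R'$ forces that $\dot C$ is a club and that
$\dot t$ maps $\omega_1$ into $(j,\omega_2)$. Choose a countable elementary
submodel $M$ of a large $H(\chi)$ which contains $R',r,j,\dot C,\dot t$ and
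satisfies $\delta=M\cap\omega_1\in S$. Let $r'$ be the union of an increasing
sequence in $R'\cap M$ which starts with $r$ and meets every dense set in $M$.
Then $r'$ forces that $\delta\in\dot C$ and $\dot t[\delta]\subseteq M$. No
pair $(i,\delta)$ is in the domain of $r'$, so we may extend $r'$ by assigning
the value $j$ to $(i,\delta)$ for all $i\in M\cap(j,\omega_2)$. The result
forces $c_{\dot t(\alpha)}(\delta)=j$ for all $\alpha<\delta$.
\end{proof}

Fix a model $V$ as in Lemma~\ref{ground}, and work in $V$. We first describe
the pieces from which conditions will be made. For $s\in2^{<\omega}$ let
$O_s=\{x\in2^\omega:s\subseteq x\}$.

\begin{definition}\label{atoms}
Let $\Lambda=I\times\omega_1$, and let $\Gamma$ be the group of finite subsets
of $\Lambda$ under symmetric difference, written $+$. An \emph{index} is a
pair $(w,a)\in\omega_2\times\Gamma$, and $w$ is its \emph{level}. It is a
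\emph{point index} if $w<\omega_1$ and a \emph{cover index} if $w\in I$. We
write $\bar w$ for $(w,\emptyset)$.

An \emph{atom} is a formal expression of one of three kinds:
\[
[x_v(k)=\varepsilon],\qquad [O_s\subseteq U_{e,n}],\qquad
[x_v\notin U_{e,n}].
\]
Here $v$ is a point index, $e$ is a cover index, $k,n\in\omega$,
$\varepsilon\in2$ and $s\in2^{<\omega}$. A \emph{table} is a countable set of
pairs $(q,m)$, where $q$ is a finite set of atoms and $m\in\omega$. The
\emph{support} of a set of atoms, or of a table, is the set of levels of the
indices occurring in it.
\end{definition}

Tables will represent names for integers. There are $\aleph_2$ atoms, and
hence $\aleph_2^{\aleph_1}=\aleph_2$ sequences of tables of length $\omega_1$.
The supports in any one such sequence have a common bound below $\omega_2$. We
can therefore fix tables $\tau_{i,\beta}$ ($i\in I$, $\beta<\omega_1$) such
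that
\begin{equation}\label{below}
\supp(\tau_{i,\beta})\subseteq i
\end{equation}
and every $\omega_1$-sequence of tables equals
$\langle\tau_{i,\beta}:\beta<\omega_1\rangle$ for some $i\in I$. This list is
made before any poset has been defined.

The set $K_\lambda$ in the next lemma will be the set of levels fixed by the
generator $\{\lambda\}$ of $\Gamma$.

\begin{lemma}\label{K}
There are sets $K_\lambda\subseteq\omega_2$ $(\lambda\in\Lambda)$ with the
following properties.
\begin{itemize}
\item[(i)] For all $i\in I$ and $\beta<\omega_1$ there is at most one
$\lambda$ such that $i,\beta\in K_\lambda$ and
$\supp(\tau_{i,\beta})\not\subseteq K_\lambda$.
\item[(ii)] Let $S\subseteq\omega_1$ be stationary and let $Z_\delta$
$(\delta\in S)$ be countable subsets of $\omega_2$. Then there is $j\in I$
such that $Z_\delta\subseteq K_{j,\delta}$ and
$\omega_1\not\subseteq K_{j,\delta}$ for all $\delta\in S$, and such that for
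any countable sets $N_\beta\subseteq\omega_2$ $(\beta<\omega_1)$ the set
\[
\{\delta\in S:N_\beta\subseteq K_{j,\delta}\text{ for all }\beta<\delta\}
\]
is stationary.
\end{itemize}
\end{lemma}

\begin{proof}
There are $\aleph_2$ pairs $(S,\langle Z_\delta:\delta\in S\rangle)$ as in
(ii). Assign to them distinct ordinals $j\in I$, each so large that
$(\dagger)_{S,j}$ holds and every $Z_\delta$ is contained in $j$. Let $J$ be
the set of ordinals used. For $j\in J$, write $S^j$ and $Z^j_\delta$ for the
corresponding sets, and fix a surjection $\rho_j:\omega_1\to j+1$. Put
\[
\Lambda_0=\{(j,\delta):j\in J,\ \delta\in S^j\},
\]
and let $K_\lambda=\omega_2$ for $\lambda\notin\Lambda_0$.

For $(j,\delta)\in\Lambda_0$ let $L_{j,\delta}$ be the least set
$L\supseteq Z^j_\delta\cup\rho_j[\delta]$ such that
$\supp(\tau_{i,\beta})\subseteq L$ whenever $i\in L\cap I$ and
$\beta\in L\cap\omega_1$. It is countable, and by (\ref{below}) it is
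contained in $j+1$. For $i\in I$ let $C_i$ be the set of $\delta<\omega_1$
such that
\[
L_{j',\delta'}\cap\omega_1\subseteq\delta\quad\text{whenever }
(j',\delta')\in\Lambda_0,\ \delta'<\delta\text{ and }j'=c_i(\delta').
\]
Each $\delta'$ contributes at most one countable set here, so $C_i$ is a club.

Now let $(j,\delta)\in\Lambda_0$. We set
$K_{j,\delta}\cap(j+1)=L_{j,\delta}$. By recursion on $i\in(j,\omega_2)$, we
put $i$ into $K_{j,\delta}$ if and only if
\begin{equation}\label{rec}
c_i(\delta)=j,\qquad\delta\in C_i,\qquad\text{and}\qquad
\supp(\tau_{i,\beta})\subseteq K_{j,\delta}\text{ for all }\beta<\delta.
\end{equation}
By (\ref{below}), the last clause refers only to $K_{j,\delta}\cap i$.

To prove (i), suppose that $i,\beta\in K_{j,\delta}$ and
$\supp(\tau_{i,\beta})\not\subseteq K_{j,\delta}$. Then
$(j,\delta)\in\Lambda_0$, and $\beta\in L_{j,\delta}$ because
$\beta<\omega_1\le j$. The closure property of $L_{j,\delta}$ shows that
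$i\notin L_{j,\delta}$, so $i>j$. Hence (\ref{rec}) gives $c_i(\delta)=j$,
$\delta\in C_i$ and $\delta\le\beta$. Let $(j',\delta')$ be any pair with the
same properties for $i$ and $\beta$; by symmetry assume $\delta'\le\delta$. If
$\delta'<\delta$, then $\delta\in C_i$ yields
$\beta\in L_{j',\delta'}\cap\omega_1\subseteq\delta$, which contradicts
$\delta\le\beta$. So $\delta'=\delta$ and $j'=c_i(\delta)=j$.

To prove (ii), let $j$ be the ordinal assigned to the given pair. For
$\delta\in S$ we have $Z_\delta\subseteq K_{j,\delta}$, and
$K_{j,\delta}\cap\omega_1$ is countable. Let $\mathcal F$ be the family of
subsets of $\omega_1$ which contain a set of the form
\[
\{\delta\in S\cap C:c_{i_\alpha}(\delta)=j\text{ for all }\alpha<\delta\},
\]
where $C$ is a club and $j<i_\alpha<\omega_2$ for all $\alpha<\omega_1$. The
members of $\mathcal F$ are stationary by $(\dagger)_{S,j}$. Also
$\mathcal F$ contains $S$ and each set $\{\delta:c_i(\delta)=j\}$ with $i>j$,
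and it is closed under intersection with clubs.

Moreover, $\mathcal F$ is closed under diagonal intersections. For suppose
that $C^\beta$ and $\langle i^\beta_\alpha:\alpha<\omega_1\rangle$ witness
$T^\beta\in\mathcal F$, for $\beta<\omega_1$. Take a bijection
$\pi:\omega_1\times\omega_1\to\omega_1$, and put
$i_{\pi(\alpha,\beta)}=i^\beta_\alpha$. This sequence and the club of those
$\delta$ which are closed under $\pi$ and lie in $C^\beta$ for all
$\beta<\delta$ witness that the diagonal intersection of the $T^\beta$ is in
$\mathcal F$. It follows that $\mathcal F$ is also closed under countable
intersections.

We claim that $T_w=\{\delta\in S:w\in K_{j,\delta}\}$ is in $\mathcal F$ for
every $w<\omega_2$. If $w\le j$, then $w\in\rho_j[\delta]$ for all large
$\delta$, so $T_w$ contains a tail of $S$. Now let $w=i>j$, and assume the
claim below $i$. The first two clauses of (\ref{rec}) hold on members of
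$\mathcal F$. The third holds on the diagonal intersection, over
$\beta<\omega_1$, of the countable intersections
$\bigcap\{T_{w'}:w'\in\supp(\tau_{i,\beta})\}$. So $T_i\in\mathcal F$, and
the claim follows by induction.

Finally, the set displayed in (ii) is the intersection of $S$ with the
diagonal intersection of the sets $\bigcap\{T_w:w\in N_\beta\}$. It belongs to
$\mathcal F$ and is therefore stationary.
\end{proof}

Let $\Gamma$ act on the indices by
\[
\gamma(w,a)=(w,\ a+\{\lambda\in\gamma:w\notin K_\lambda\}).
\]
This is an action because, for each $w$, the map
$\gamma\mapsto\{\lambda\in\gamma:w\notin K_\lambda\}$ is an endomorphism of
$\Gamma$. It preserves levels, and
\begin{equation}\label{fix}
\gamma\text{ fixes a given index of level }w\iff
w\in K_\lambda\text{ for all }\lambda\in\gamma.
\end{equation}
By substitution of indices, $\Gamma$ acts on atoms, on sets of atoms and on
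tables. For a cover index $e$ of level $i$ and a point index $v$ of level
$\beta$, define the (possibly empty) set of tables
\[
\mathcal T(e,v)=\{\gamma\tau_{i,\beta}:\gamma\in\Gamma,\
\gamma\bar\imath=e,\ \gamma\bar\beta=v\}.
\]
Directly from the definition,
\begin{equation}\label{equiv}
\mathcal T(\gamma e,\gamma v)=\{\gamma\tau:\tau\in\mathcal T(e,v)\}.
\end{equation}
We also have
\begin{equation}\label{two}
\tau_{i,\beta}\in\mathcal T(\bar\imath,\bar\beta)\qquad\text{and}\qquad
|\mathcal T(\bar\imath,\bar\beta)|\le2.
\end{equation}
For the first assertion take $\gamma=\emptyset$. For the second, (\ref{fix})
shows that the subgroup fixing $\bar\imath$ and $\bar\beta$ is generated by
the $\{\lambda\}$ with $i,\beta\in K_\lambda$. By Lemma~\ref{K}(i) and
(\ref{fix}), all but at most one of these generators fix $\tau_{i,\beta}$.
Since $\Gamma$ is abelian of exponent $2$, the orbit of $\tau_{i,\beta}$ under
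this subgroup has at most two elements.

\begin{definition}\label{P}
Let $P$, ordered by inclusion, be the set of all finite sets $p$ of atoms such
that:
\begin{itemize}
\item[(P1)] $p$ never contains both $[x_v(k)=0]$ and $[x_v(k)=1]$;
\item[(P2)] if $[O_s\subseteq U_{e,n}]$ and $[x_v\notin U_{e,n}]$ are in $p$,
then $[x_v(k)=1-s(k)]$ is in $p$ for some $k<|s|$;
\item[(P3)] if $[x_v\notin U_{e,n}]$ is in $p$, then every
$\tau\in\mathcal T(e,v)$ has a member $(q,m)$ with $q\subseteq p$ and
$m\le n$.
\end{itemize}
\end{definition}

By (\ref{equiv}), every element of $\Gamma$ is an automorphism of $P$. Note
also that atoms of the first kind can be added freely to a condition, provided
(P1) is respected.

\begin{lemma}\label{ccc}
$P$ is c.c.c.
\end{lemma}

\begin{proof}
Given uncountably many conditions, we may assume that the sets of indices
occurring in them form a $\Delta$-system. Only countably many atoms of the
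first two kinds have their index in the root. So we may also assume that all
the conditions contain the same such atoms. Let $p$ and $p'$ be two of the
conditions; we check that $p\cup p'\in P$.

If $[x_v(k)=0]\in p$ and $[x_v(k)=1]\in p'$, then $v$ is in the root, so both
atoms are in $p$, which is impossible. If $[O_s\subseteq U_{e,n}]\in p$ and
$[x_v\notin U_{e,n}]\in p'$, then $e$ is in the root, so both atoms are in
$p'$, and $p'$ contains the atom required by (P2). The same holds with $p$ and
$p'$ interchanged. Clause (P3) is preserved by unions.
\end{proof}

Let $G$ be $P$-generic over $V$. In $V[G]$ define
\[
x_v=\Bigl\{(k,\varepsilon):[x_v(k)=\varepsilon]\in\bigcup G\Bigr\},\qquad
U_{e,n}=\bigcup\Bigl\{O_s:[O_s\subseteq U_{e,n}]\in\bigcup G\Bigr\}.
\]
By genericity the $x_v$ are pairwise distinct elements of $2^\omega$. By (P2),
if the atom $[x_v\notin U_{e,n}]$ is in $\bigcup G$, then indeed
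$x_v\notin U_{e,n}$. Each $\gamma\in\Gamma$ carries the canonical name
$\dot x_v$ to $\dot x_{\gamma v}$.

Cardinals are preserved, and there are $\aleph_2$ point indices, so
$2^{\aleph_0}\ge\aleph_2$ in $V[G]$. Since $P$ is c.c.c.\ of cardinality
$\aleph_2$ and $\aleph_2^{\aleph_1}=\aleph_2$ in $V$, counting names gives
$2^{\aleph_0}=2^{\aleph_1}=\aleph_2$ in $V[G]$. It remains to verify (a) and
(b).

\medskip
\begin{proof}[Proof of Theorem \ref{main}(a)]
We show that $X=\{x_{\bar\beta}:\beta<\omega_1\}$ is a $\Delta$-set, regarding
$2^\omega$ as the Cantor set. Let $\langle D_n:n\in\omega\rangle$ be a
decreasing sequence of subsets of $X$ with empty intersection. Let $f(\beta)$
be the least $n$ with $x_{\bar\beta}\notin D_n$, so that
$x_{\bar\beta}\in D_n$ exactly when $n<f(\beta)$. Take a name $\dot f$ for $f$
which every condition forces to be a function from $\omega_1$ to $\omega$.

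In $V$, choose for each $\beta$ a maximal antichain of conditions deciding
$\dot f(\beta)$. Let $\tau_\beta$ be the set of pairs $(q,m)$ such that $q$ is
in this antichain and $q\Vdash\dot f(\beta)=m$. By Lemma~\ref{ccc}, each
$\tau_\beta$ is a table. So there is $i\in I$ with
$\tau_{i,\beta}=\tau_\beta$ for all $\beta$. Put $e=\bar\imath$. We claim that
the sets $U_{e,n}$ are as required. Fix $\beta<\omega_1$ and put
$v=\bar\beta$.

First, $x_v\notin U_{e,n}$ for some $n$. Let $p$ be any condition. Each
$\tau\in\mathcal T(e,v)$ is the image of $\tau_\beta$ under an automorphism of
$P$, so the first coordinates of its members form a maximal antichain. By
(\ref{two}) there are at most two such $\tau$. Hence $p$ has an extension $p'$
such that each $\tau\in\mathcal T(e,v)$ has a member $(q_\tau,m_\tau)$ with
$q_\tau\subseteq p'$. Choose $n$ above the numbers $m_\tau$ and so large that
$U_{e,n}$ is not mentioned in $p'$. Then $p'\cup\{[x_v\notin U_{e,n}]\}$ is a
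condition. Our assertion follows by genericity.

Second, if $n<f(\beta)$, then $x_v\in U_{e,n}$. Let $p$ be any condition
forcing $n<\dot f(\beta)$. Then $[x_v\notin U_{e,n}]$ is not in $p$, since
otherwise (P3), applied to $\tau_\beta$, would give
$p\Vdash\dot f(\beta)\le n$. Choose $k$ larger than every $k'$ which occurs in
an atom $[x_{v'}(k')=\varepsilon]$ of $p$. Choose $s\in2^{k+1}$ which agrees
with the values that $p$ gives to $x_v$ and has $s(k)=0$. Add to $p$:
\begin{itemize}
\item the atoms $[x_v(\ell)=s(\ell)]$ for $\ell\le k$;
\item the atoms $[x_{v'}(k)=1]$ for all $v'$ with
$[x_{v'}\notin U_{e,n}]\in p$;
\item the atom $[O_s\subseteq U_{e,n}]$.
\end{itemize}
None of these $v'$ equals $v$, so (P1) holds. The second group of atoms takes
care of (P2), and (P3) imposes nothing new. We have an extension of $p$ which
forces $x_v\in U_{e,n}$, and again the assertion follows by genericity.

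Thus $D_n\subseteq U_{e,n}$ for all $n$, and
$X\cap\bigcap_nU_{e,n}=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Suppose that some $p^*\in P$ forces that $\dot S$ is stationary and that
$\langle\dot B_\delta:\delta\in\dot S\rangle$ is a counterexample to
$\diamondsuit_{\dot S}(2,=)$. We work in $V$. Let $S$ be the set of $\delta$
for which some $p_\delta\ge p^*$ forces $\delta\in\dot S$, and fix such
conditions $p_\delta$. Since $p^*\Vdash\dot S\subseteq S$, the set $S$ is
stationary.

For $\delta\in S$, code the Borel subsets of $2^\delta$ by subsets of
$\omega$, using an enumeration in $V$ of the basic clopen sets. Choose a nice
name $\dot b_\delta$ for a subset of $\omega$ such that $p_\delta$ forces that
$\dot b_\delta$ codes $\dot B_\delta$. Let $Z_\delta$ be the union of the
supports of $p_\delta$ and of the conditions occurring in $\dot b_\delta$. It
is countable by Lemma~\ref{ccc}. Apply Lemma~\ref{K}(ii) to $S$ and the sets
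$Z_\delta$ to obtain $j$. For each $\delta\in S$ choose a point index
$v_\delta$ whose level lies in $\omega_1\setminus K_{j,\delta}$.

The condition $p^*$ forces that the function
$\delta\mapsto\dot x_{v_\delta}(0)$ fails to guess as
$\diamondsuit_{\dot S}(2,=)$ requires. So there are names $\dot h$ and
$\dot C$ which $p^*$ forces to be a function from $\omega_1$ to $2$ and a club
on which the guess is always wrong. As $P$ is c.c.c., there is a club
$C\in V$ with $p^*\Vdash C\subseteq\dot C$. Hence for every
$\delta\in S\cap C$,
\begin{equation}\label{wrong}
p_\delta\Vdash\quad
\dot h\rest\delta\in\dot B_\delta\iff\dot x_{v_\delta}(0)=0.
\end{equation}
For $\beta<\omega_1$ choose an antichain $A_\beta$ such that $p^*$ forces that
$\dot h(\beta)=1$ exactly when the generic filter meets $A_\beta$. Let
$N_\beta$ be the union of the supports of the members of $A_\beta$, a
countable set. By the choice of $j$, there is $\delta\in S\cap C$ such that
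$N_\beta\subseteq K_{j,\delta}$ for all $\beta<\delta$. Fix this $\delta$, and
put
\[
\sigma=\{(j,\delta)\}\in\Gamma,\qquad
\dot u=\{(\check\beta,q):\beta<\delta,\ q\in A_\beta\}.
\]
Let $\theta$ be the statement that the characteristic function of
$\dot u\subseteq\delta$ belongs to the Borel subset of $2^\delta$ coded by
$\dot b_\delta$. Then (\ref{wrong}) says that
\[
p_\delta\Vdash\quad\theta\iff\dot x_{v_\delta}(0)=0.
\]
Every index occurring in $p_\delta$, $\dot b_\delta$ or $\dot u$ has its level
in $K_{j,\delta}$. By (\ref{fix}), the automorphism $\sigma$ fixes $p_\delta$
and all the names in $\theta$. Automorphisms preserve the forcing relation, so
\[
p_\delta\Vdash\quad\theta\iff\dot x_{\sigma v_\delta}(0)=0.
\]
Therefore $p_\delta$ forces
$\dot x_{v_\delta}(0)=\dot x_{\sigma v_\delta}(0)$.

However, the common level of $v_\delta$ and $\sigma v_\delta$ is not in
$K_{j,\delta}$. So these two indices are distinct, by (\ref{fix}), and neither
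occurs in $p_\delta$. Consequently
\[
p_\delta\cup\{[x_{v_\delta}(0)=0],\ [x_{\sigma v_\delta}(0)=1]\}
\]
is a condition extending $p_\delta$ which forces the two values to differ.
This contradiction completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} R. H. Bing, \emph{Metrization of topological spaces}, Canad. J.
Math. 3 (1951), 175--186.

\bibitem{Br} J. Brendle, \emph{Q}, arXiv:1611.08152.

\bibitem{DS} K. J. Devlin and S. Shelah, \emph{A weak version of
$\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$}, Israel J.
Math. 29 (1978), 239--247.

\bibitem{ES94} P. C. Eklof and S. Shelah, \emph{A combinatorial principle
equivalent to the existence of non-free Whitehead groups}, 1994,
arXiv:math/9403220.

\bibitem{ES97} P. C. Eklof and S. Shelah, \emph{New non-free Whitehead groups
(corrected version)}, Shelah's publication 559a, arXiv, November 1997.

\bibitem{FM} W. G. Fleissner and A. W. Miller, \emph{On $Q$ sets}, Proc. Amer.
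Math. Soc. 78 (1980), 280--284.

\bibitem{He} R. W. Heath, \emph{Screenability, pointwise paracompactness, and
metrization of Moore spaces}, Canad. J. Math. 16 (1964), 763--770.

\bibitem{Kn} R. W. Knight, \emph{$\Delta$-sets}, Trans. Amer. Math. Soc. 339
(1993), 45--60.

\bibitem{LS} A. Leiderman and P. Szeptycki, \emph{On $\Delta$-spaces}, Israel
J. Math. (2025), arXiv:2307.16047.

\bibitem{MS} D. A. Martin and R. M. Solovay, \emph{Internal Cohen extensions},
Ann. Math. Logic 2 (1970), 143--178.

\bibitem{MHD} J. T. Moore, M. Hru\v s\'ak and M. D\v zamonja,
\emph{Parametrized $\diamondsuit$ principles}, Trans. Amer. Math. Soc. 356
(2004), 2281--2306.

\bibitem{MdS} C. J. G. Morgan and S. G. da Silva, \emph{Almost disjoint
families and ``never'' cardinal invariants}, Comment. Math. Univ. Carolin. 50
(2009), 433--444.

\bibitem{Pr} T. C. Przymusi\'nski, \emph{Normality and separability of Moore
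spaces}, in: Set-Theoretic Topology, Academic Press, 1977, 325--337.

\bibitem{Re80} G. M. Reed, \emph{On normality and countable paracompactness},
Fund. Math. 110 (1980), 145--152.

\bibitem{Re90} G. M. Reed, \emph{Set-theoretic problems in Moore spaces}, in:
Open Problems in Topology (J. van Mill and G. M. Reed, eds.), North-Holland,
1990.

\bibitem{Wa} M. L. Wage, \emph{Countable paracompactness, normality, and Moore
spaces}, Proc. Amer. Math. Soc. 57 (1976), 183--188.

\bibitem{Wat} S. Watson, \emph{Problems I wish I could solve}, in: Open
Problems in Topology (J. van Mill and G. M. Reed, eds.), North-Holland, 1990.

\end{thebibliography}

\end{document}
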